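# Self-adjoint extensions by bounded additive perturbations: exact distance and optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posilicano showed that a self-adjoint extension $B$ of a restriction of a self-adjoint operator $A$ is a sum $\bar A+T$ of two distribution-valued operators. We determine how well this formula can be realized by operator sums $A+V$ with $V$ bounded and self-adjoint. No hypothesis on the pair $(A,B)$ is needed. The decomposition is always a termwise limit of such sums. We compute exactly the least norm-resolvent error, both at each finite cutoff and over all bounded $V$, and we give an explicit optimal counterterm. We then determine, up to universal constants, the least error under the constraint $\|V\|\le M$. It is of order $M^{-1/3}$ for point interactions in $\mathbb R^3$, $M^{-1}$ for point interactions in $\mathbb R^2$ and for Dirichlet walls, and $M^{-3}$ for $\delta$-shells.

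## 1. Introduction

### 1.1 Setting

Let $\mathcal H$ be a separable complex Hilbert space, with inner product conjugate-linear in the first variable. For self-adjoint $H$ and $B$ put
$$R_H=(i-H)^{-1},\qquad \|u\|_H=\|(H\pm i)u\|,\qquad d(H,B)=\|R_H-R_B\|.$$
The metric $d$ describes norm resolvent convergence. Since $U_H=1-2iR_H$ is unitary, $d\le1$.

Fix a self-adjoint operator $A$. Let $\mathcal H_+$ be $\operatorname{dom}A$ with the norm $\|\cdot\|_A$, let $\mathcal H_-\supset\mathcal H$ be its dual, and let $\bar A:\mathcal H\to\mathcal H_-$ be the continuous extension of $A$.

Let $B$ be any self-adjoint operator in $\mathcal H$. It extends the restriction of $A$ to
$$\mathcal N=\{u\in\operatorname{dom}A\cap\operatorname{dom}B:\ Au=Bu\},$$
which is closed in $\mathcal H_+$. Let $\tau:\mathcal H_+\to\mathfrak h$ be a surjection with kernel $\mathcal N$, where $\mathfrak h$ carries the quotient norm. Then $G=(\tau R_A^*)^*:\mathfrak h\to\mathcal H$ is an isometry. There is a self-adjoint operator $\Theta$ in $\mathfrak h$ such that
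$$R_B=R_A+G(\Theta+i)^{-1}G^*U_A, \tag{1.1}$$
$$B\phi=\bar A\phi+T\phi,\qquad T\phi=\tau^*q_\phi,\quad q_\phi\in\mathfrak h\qquad(\phi\in\operatorname{dom}B). \tag{1.2}$$
We recall the short proof in Section 2.

### 1.2 Previously known results

Formula (1.1) is Kreĭn's formula. The decomposition (1.2) is the main theorem of [P03]. There it is proved for extensions of a densely defined restriction of $A$ whose domain meets $\operatorname{dom}A$ only in the domain of that restriction. It was extended to all self-adjoint extensions in [P08], and to non-surjective trace maps in [P20].

In (1.2) the two summands take values outside $\mathcal H$, and the boundary condition that selects $B$ must be imposed separately. The best results I know that connect (1.2) with actual operator sums are the following.

* **Finite rank.** Albeverio, Koshmanenko, Kurasov and Nizhnik [AKKN] studied norm resolvent approximation in rank one. Albeverio, Kuzhel and Nizhnik [AKN] proved that every singular finite-rank perturbation of a semibounded operator is a norm resolvent limit of regular finite-rank perturbations.
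* **Strong convergence.** Koshmanenko [K] obtained strong resolvent convergence by an additive regularization of a convergent sequence of less singular perturbations.
* **Arbitrary rank.** Posilicano [P20, §2.2] gave a sufficient condition for norm resolvent convergence. It requires norm convergence of the regularized trace maps and of the renormalized couplings. Related schemes for quantum field models are in [P23] and [CMNP].
* **Particular models.** Specific approximating families are analysed in [AGHH] and [NS] for point interactions, and in [BEHL] for $\delta$-shells.

These results concern particular schemes. We solve the optimization problem over all bounded perturbations, for every pair $(A,B)$.

### 1.3 New results

For $\Lambda>0$ let $P_\Lambda=\mathbf 1_{[-\Lambda,\Lambda]}(A)$ and $Q_\Lambda=1-P_\Lambda$. The cut-off trace $\tau_\Lambda=\tau P_\Lambda$ is bounded from $\mathcal H$ to $\mathfrak h$. Define
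$$\Sigma_\Lambda=G^*AP_\Lambda G,\qquad D_\Lambda=G^*Q_\Lambda G,\qquad \eta_\Lambda=\|Q_\Lambda G(\Theta+i)^{-1}\|=\|Q_\Lambda(R_B-R_A)\|.$$
The numbers $\eta_\Lambda$ decrease to
$$\delta=\lim_{\Lambda\to\infty}\|Q_\Lambda R_B\|\in[0,1].$$
For self-adjoint $K$ and $\nu>0$ write $K^{[\nu]}=(K+\nu\operatorname{sgn}K)^{-1}$, with $\operatorname{sgn}0=1$. This is a bounded self-adjoint substitute for $K^{-1}$. The letters $C$ and $V$ denote bounded self-adjoint operators in $\mathfrak h$ and $\mathcal H$ respectively.

**Theorem A (exact distance).** *Let $A$ and $B$ be arbitrary self-adjoint operators in $\mathcal H$.*

**(a)** *For every $\Lambda>0$,*
$$\inf_C\, d(A+\tau_\Lambda^*C\tau_\Lambda,\,B)=\eta_\Lambda .$$
*Explicitly, if $\eta_\Lambda<\mu<1$ and*
$$K=\Theta-\Sigma_\Lambda-\mu^{-2}D_\Lambda\,\Theta(1+\Theta^2)^{-1}D_\Lambda, \tag{1.3}$$
*then $\lim_{\nu\downarrow0}d(A+\tau_\Lambda^*K^{[\nu]}\tau_\Lambda,B)\le\mu$.*

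**(b)** *We have $\inf_V d(A+V,B)=\delta$. Moreover, $d(H,B)\ge\delta$ for every self-adjoint $H$ with $\operatorname{dom}H\subset\operatorname{dom}|A|^s$ for some $s>0$.*

**(c)** *There are $V_n=\tau_{\Lambda_n}^*C_n\tau_{\Lambda_n}$ such that $A+V_n\to B$ in the strong resolvent sense and $d(A+V_n,B)\to\delta$. A vector $\phi$ lies in $\operatorname{dom}B$ if and only if it is the limit of vectors $\phi_n\in\operatorname{dom}A$ with $\sup_n\|(A+V_n)\phi_n\|<\infty$. In that case the $\phi_n$ can be chosen so that*
$$A\phi_n\to\bar A\phi\ \text{ in }\mathcal H_-,\qquad V_n\phi_n\to T\phi\ \text{ in }\mathcal H_-,\qquad (A+V_n)\phi_n\to B\phi\ \text{ in }\mathcal H.$$

**(d)** *The operator $B$ is a norm resolvent limit of bounded perturbations of $A$ if and only if $\delta=0$. In that case the usual renormalization $A+\tau_\Lambda^*(\Theta-\Sigma_\Lambda)^{[\nu]}\tau_\Lambda$ converges to $B$ in the metric $d$ as $\Lambda\to\infty$ and $\nu\downarrow0$.*

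Part (c) strengthens (1.2): both summands, and the domain of $B$, are recovered from bounded potentials. The last term of (1.3) is a new counterterm; without it the scheme is not optimal (Remark 3.2). The sufficiency in (d) is close to [P20, §2.2], and the point of (d) is the equivalence. Every value $\delta\in(0,1]$ occurs among the extensions considered in [P03] (Example 3.3).

The second theorem determines how large the perturbation must be. Put
$$e(M)=\inf_{\|V\|\le M}d(A+V,B).$$
The sesquilinear form of the additive term $T$ is
$$t(u,\phi)=\langle u,B\phi\rangle-\langle Au,\phi\rangle=\langle\tau u,q_\phi\rangle,\qquad u\in\operatorname{dom}A,\ \phi\in\operatorname{dom}B.$$
Let $\kappa(M)$ be the infimum of all $\varepsilon>0$ such that, for all such $u$ and $\phi$,
$$|t(u,\phi)|\le M\|u\|\,\|\phi\|+\varepsilon\,\|(A+iM)u\|\,\|\phi\|_B. \tag{1.4}$$

**Theorem B (optimal cost).** *For arbitrary self-adjoint $A$ and $B$, and every $M\ge1$,*
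$$\tfrac12\,\kappa(M)\le e(M),\qquad e(50M)\le20\,\kappa(M).$$

Thus an optimization over operators reduces to a scalar inequality for $T$. In examples this gives the exact order of $e(M)$.

**Theorem C (sharp rates).** *Let $A=-\Delta$ in $L^2(\mathbb R^n)$. As $M\to\infty$ the following hold.*

1. *Let $n\in\{2,3\}$, and let $\Gamma$ be a finite or infinite set whose points have mutual distances bounded below. Let $B\ne A$ be any self-adjoint extension of the restriction of $A$ to $\{u\in H^2:u|_\Gamma=0\}$. Then $e(M)\asymp M^{-1/3}$ if $n=3$, and $e(M)\asymp M^{-1}$ if $n=2$.*
2. *Let $\Gamma$ be the boundary of a bounded smooth domain, $n\ge2$. Let $B=-\Delta+g\delta_\Gamma$ be the form sum, with $0\ne g\in L^\infty(\Gamma;\mathbb R)$. Then $e(M)\asymp M^{-3}$.*
3. *For the same $\Gamma$, let $B$ be the Dirichlet Laplacian of $\mathbb R^n\setminus\Gamma$. Then $e(M)\asymp M^{-1}$.*

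*In case 1 with $n=3$, every multiplication operator $V$ with $\|V\|\le M$ satisfies $d(A+V,B)\gtrsim M^{-1/4}$. So local potentials cannot reach the optimal rate.*

The constants in Theorem B are not optimized. No uniform lower bound on the spectra of the approximants is claimed.

## 2. Resolvent formulas

**Proof of (1.1) and (1.2).** The operator $W=U_BU_A^*$ is unitary, and
$$W-1=-2i(R_B-R_A)U_A^*.$$
Since $\ker(R_B-R_A)=(i-A)\mathcal N$, we have $\ker(W-1)=(-i-A)\mathcal N=\ker G^*$. Hence $\operatorname{ran}G$ reduces $W$, and $G^*WG$ is unitary without the eigenvalue $1$. By the Cayley transform, $G^*WG=1-2i(\Theta+i)^{-1}$ for a self-adjoint $\Theta$. This is (1.1).

For $\phi=R_Bf$, formula (1.1) reads $\phi=R_Af+Gq_\phi$ with $q_\phi=(\Theta+i)^{-1}G^*U_Af$. Applying $i-\bar A$ and using $(i-\bar A)G=\tau^*$ gives (1.2). ∎

We drop the index $\Lambda$ from $P,Q,D,\Sigma,\eta$ when it is fixed. From $\tau_\Lambda=G^*(-i-A)P$ we obtain
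$$R_A\tau_\Lambda^*=PG,\qquad \tau_\Lambda R_A=G^*PU_A,\qquad \tau_\Lambda R_A\tau_\Lambda^*=-\Sigma-i(1-D).$$

**Lemma 2.1.** *Let $\Theta'$ be self-adjoint in $\mathfrak h$. Suppose that $C=(\Theta'-\Sigma)^{-1}$ and $r'=(\Theta'+i(1-D))^{-1}$ exist as bounded operators on $\mathfrak h$. Then*
$$R_{A+\tau_\Lambda^*C\tau_\Lambda}=R_A+PG\,r'\,G^*PU_A.$$

*Proof.* Given $f$, put $q=r'\tau_\Lambda R_Af$ and $u=R_A(f+\tau_\Lambda^*q)$. Then
$$\tau_\Lambda u=(\Theta'+i(1-D))q-(\Sigma+i(1-D))q=(\Theta'-\Sigma)q.$$
So $q=C\tau_\Lambda u$, and $(i-A-\tau_\Lambda^*C\tau_\Lambda)u=f$. ∎

## 3. Proof of Theorem A

The counterterm in the next proposition was suggested by the central solution of the norm-preserving completion problem of Kreĭn and of Davis, Kahan and Weinberger [DKW]. The proof is a direct sum-of-squares identity.

**Proposition 3.1.** *Let $G:\mathfrak h\to\mathcal H$ be an isometry and $P$ an orthogonal projection. Put $Q=1-P$ and $D=G^*QG$. Let $\Theta$ be self-adjoint, put $r=(\Theta+i)^{-1}$, and suppose $\eta=\|QGr\|<\mu<1$. Define*
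$$\Theta_\mu=\Theta-\mu^{-2}D\,\Theta(1+\Theta^2)^{-1}D.$$
*Then $\Theta_\mu+i(1-D)$ has a bounded inverse $r'$, and*
$$\|GrG^*-PGr'G^*P\|\le\mu.$$
*The norm of $r'$ is bounded in terms of $\mu$ and a positive lower bound for $\mu-\eta$.*

*Proof.* Put $X=GrG^*$. Then $X^*X=XX^*=-\operatorname{Im}X$. Write the compression of $X$ to $Q\mathcal H$ as $m=m_1-im_2$, with $m_1,m_2$ self-adjoint. For $g\in Q\mathcal H$,
$$\|Xg\|^2=\|X^*g\|^2=\langle g,m_2g\rangle\le\eta^2\|g\|^2.$$
On $Q\mathcal H$ define
$$s=\mu^{-2}m_1+i,\qquad k=\mu^2-m_2\ge\mu^2-\eta^2.$$
Since $\operatorname{Re}r=\Theta(1+\Theta^2)^{-1}$, we have
$$\Theta_\mu+i(1-D)=\Theta+i-G^*sQG,\qquad \mu^2s^*-m=-ik. \tag{3.1}$$

*An identity.* Let $v\in\mathcal H$, $y=QXv$ and $g\in Q\mathcal H$. Then
$$\begin{aligned}
&\mu^2\big(\|v\|^2+2\operatorname{Re}\langle sy,g\rangle+\|g\|^2\big)-\|Xg+y\|^2\\
&\qquad=\|\mu v-\mu^{-1}X^*y\|^2+\langle g+iy,k(g+iy)\rangle+(\mu^{-2}-1)\langle y,ky\rangle .
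\end{aligned}\tag{3.2}$$
Indeed, by (3.1) the left side equals
$$\mu^2\|v\|^2-\|y\|^2+\langle g,kg\rangle+2\operatorname{Re}\langle y,-ikg\rangle.$$
The right side equals the same expression, because $\langle Xv,y\rangle=\|y\|^2$ gives
$$\|\mu v-\mu^{-1}X^*y\|^2=\mu^2\|v\|^2-\|y\|^2-\mu^{-2}\langle y,ky\rangle .$$
All three terms on the right of (3.2) are nonnegative.

*Invertibility.* Let $q\in\operatorname{dom}\Theta$, and put
$$h=(\Theta_\mu+i(1-D))q,\qquad y=QGq,\qquad v=Gh+sy.$$
By (3.1), $G^*v=(\Theta+i)q$. Hence $Xv=Gq$ and $y=QXv$. Taking $g=-sy$ in (3.2) gives
$$(\mu^{-2}-1)(\mu^2-\eta^2)\|y\|^2\le\mu^2\big(\|v\|^2-\|sy\|^2\big)\le\|h\|^2+2\|s\|\,\|h\|\,\|y\|.$$
Since $\|s\|\le1+\mu^{-2}$, this yields $\|y\|\le c\|h\|$. Then $\|q\|=\|Xv\|\le c'\|h\|$, with constants of the stated kind. So $\Theta_\mu+i(1-D)$ is injective with closed range.

If its adjoint annihilates $q$, taking imaginary parts gives $\langle q,(1-D)q\rangle=0$. Then $(1-D)q=0$, so $(\Theta_\mu+i(1-D))q=0$, and $q=0$. The operator is therefore onto.

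*The norm bound.* Given $f\in\mathcal H$, put
$$q=r'G^*Pf,\qquad y=QGq,\qquad v=Pf+sy,\qquad g=f-v=Qf-sy. \tag{3.3}$$
Again $G^*v=(\Theta+i)q$, so $Xv=Gq$ and $y=QXv$. Since $Qv=sy$,
$$\|f\|^2=\|v\|^2+2\operatorname{Re}\langle sy,g\rangle+\|g\|^2,\qquad Xf-PGq=Xg+y.$$
Now (3.2) gives $\|Xf-PGq\|\le\mu\|f\|$. ∎

**Proof of (a).** The operator $V=\tau_\Lambda^*C\tau_\Lambda$ satisfies $V=PVP$, so $QR_{A+V}=QR_A$. Hence $d(A+V,B)\ge\eta$. If $\eta=1$, equality follows from $d\le1$.

Otherwise take $\mu\in(\eta,1)$. The operator in (1.3) is $K=\Theta_\mu-\Sigma$. Put $\Theta'=\Theta_\mu+\nu\operatorname{sgn}K$, so that $(\Theta'-\Sigma)^{-1}=K^{[\nu]}$. By Proposition 3.1 and a Neumann series, $\Theta'+i(1-D)$ is invertible for small $\nu$, and its inverse tends to $r'$ in norm. Lemma 2.1 and (1.1) give
$$\lim_{\nu\downarrow0}d(A+\tau_\Lambda^*K^{[\nu]}\tau_\Lambda,B)=\|GrG^*-PGr'G^*P\|\le\mu.$$
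Let $\mu\downarrow\eta$.

**Proof of (b).** If $\operatorname{dom}H\subset\operatorname{dom}|A|^s$, then $|A|^sR_H$ is bounded by the closed graph theorem. So $\|Q_\Lambda R_H\|\to0$, and
$$d(H,B)\ge\lim_{\Lambda\to\infty}\|Q_\Lambda(R_B-R_H)\|=\delta.$$
This applies to $H=A+V$. The reverse inequality for the infimum follows from (a).

**Proof of (c).** We first prove a finite version. Given $\varepsilon>0$ and finitely many unit vectors $f_j$, there is $V=\tau_\Lambda^*C\tau_\Lambda$ with
$$d(A+V,B)\le\delta+\varepsilon,\qquad \|(R_{A+V}-R_B)f_j\|\le\varepsilon\ \text{ for all }j. \tag{3.4}$$

Suppose $\delta<1$, and fix $\mu$ with $\delta<\mu<\min(1,\delta+\varepsilon)$. For large $\Lambda$ the operators $r'_\Lambda$ of Proposition 3.1 are uniformly bounded. By (3.1),
$$r'_\Lambda-r=r'_\Lambda G^*s_\Lambda Q_\Lambda Gr\to0\quad\text{strongly}.$$
Thus $P_\Lambda Gr'_\Lambda G^*P_\Lambda\to GrG^*$ strongly. Taking $\Lambda$ large and then $\nu$ small in the proof of (a) gives (3.4).

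If $\delta=1$, the first inequality in (3.4) is automatic. Replace $\Theta$ by $\Theta+\frac\varepsilon2\operatorname{sgn}\Theta$. This changes $r$ by at most $\varepsilon/2$ in norm and makes $\|r\|<1$. The strong convergence argument above uses only $G$, $\Theta$ and $P_\Lambda$. It therefore applies with any $\mu\in(\|r\|,1)$ and gives the second inequality.

Apply (3.4) with $\varepsilon=1/n$ to the first $n$ vectors of an orthonormal basis. This produces $V_n$ with $R_n:=R_{A+V_n}\to R_B$ strongly. By (b), $d(A+V_n,B)\to\delta$.

For $\phi\in\operatorname{dom}B$ put $\phi_n=R_n(i-B)\phi$. Then $\phi_n\to\phi$ and $(A+V_n)\phi_n\to B\phi$ in $\mathcal H$. Continuity of $\bar A$ gives $A\phi_n\to\bar A\phi$ in $\mathcal H_-$. Subtracting gives $V_n\phi_n\to T\phi$ in $\mathcal H_-$.

Conversely, suppose that $\phi_n\to\phi$ and that $f_n=(i-A-V_n)\phi_n$ is bounded. Along a subsequence, $f_n\to f$ weakly. The unitaries $U_{A+V_n}$ converge strongly to the unitary $U_B$, so $R_n^*\to R_B^*$ strongly. Hence $\phi_n=R_nf_n\to R_Bf$ weakly along the subsequence, and $\phi\in\operatorname{dom}B$.

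**Proof of (d).** The equivalence follows from (b). If $\eta\le\frac12$, then
$$\Theta+i(1-D)=(1-iDr)(\Theta+i)$$
has an inverse $r'$ of norm at most $2$. Use (3.3) with this $r'$ and with $s=i$. From $y=QXv$ we get $\|y\|^2\le\eta^2(\|Pf\|^2+\|y\|^2)$. Also
$$Xf-PGq=XQf+(1-iX)y,$$
and $1-iX=(1+W)/2$ is a contraction. Hence
$$\|GrG^*-PGr'G^*P\|\le\eta\big(1+(1-\eta^2)^{-1}\big)^{1/2}\le2\eta.$$
Adding $\nu\operatorname{sgn}(\Theta-\Sigma)$ to $\Theta$ changes $r'$ by $O(\nu)$, uniformly in $\Lambda$. Lemma 2.1 completes the proof. ∎

**Remark 3.2.** The usual renormalization does not attain the optimum in (a). Take $\dim\mathfrak h=1$ and $D=\frac13$, and let $\Theta\to+\infty$. Its error, multiplied by $\Theta$, tends to $\|GG^*-PGG^*P\|=\frac23$. In contrast, $\Theta\eta\to1/\sqrt3<\frac23$.

**Example 3.3.** Let $A=-\Delta$ in $\mathbb R^n$, and suppose that $\mathcal N$ contains all $H^2$ functions vanishing near a compact set $\Gamma$. Take $\chi\in C_c^\infty$ equal to $1$ near $\Gamma$. Then $\tau_\Lambda=\tau\chi P_\Lambda$ is compact by Rellich's theorem, and so is $P_\Lambda G$. Hence $\eta_\Lambda\ge\|Gr\|_{\rm ess}$.

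Conversely, $\|Q_\Lambda K\|\to0$ for every compact $K$, so $\delta\le\|Gr\|_{\rm ess}$. Therefore
$$\delta=\|(\Theta+i)^{-1}\|_{\rm ess}=\big(1+\operatorname{dist}(0,\sigma_{\rm ess}(\Theta))^2\big)^{-1/2}.$$
So $B$ is a norm resolvent limit of bounded perturbations exactly when $\Theta$ has compact resolvent.

If $\Gamma$ is a sphere, $n\geq 2$, and $\mathcal N=\{u:u|_\Gamma=0\}$, then $\dim\mathfrak h=\infty$ and every self-adjoint $\Theta$ occurs [P03, §2]. Real scalars $\Theta$ give every value $\delta\in(0,1]$.

## 4. Proof of Theorem B

### 4.1 The lower bound

For self-adjoint $H$, $u\in\operatorname{dom}H$ and $\phi\in\operatorname{dom}B$,
$$\langle u,B\phi\rangle-\langle Hu,\phi\rangle=\langle(H+i)u,\,(R_B-R_H)(B-i)\phi\rangle .$$
Consequently
$$d(H,B)=\sup_{u,\phi\ne0}\frac{|\langle u,B\phi\rangle-\langle Hu,\phi\rangle|}{\|u\|_H\|\phi\|_B}. \tag{4.1}$$
For $H=A+V$ this gives
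$$|t(u,\phi)|\le|\langle Vu,\phi\rangle|+d(A+V,B)\,\|u\|_{A+V}\|\phi\|_B. \tag{4.2}$$
If $\|V\|\le M$ and $M\ge1$, then $\|u\|_{A+V}\le\|u\|_A+M\|u\|\le2\|(A+iM)u\|$. Hence $\kappa(M)\le2e(M)$.

### 4.2 Two lemmas

The first lemma is known. It comes from the work of Pisier and Shlyakhtenko [PS]; see also [X, Proposition 5.1] and [E]. We include a proof.

**Lemma 4.1.** *Let the vector spaces $\mathcal X$ and $\mathcal Y$ each carry two inner-product norms $|\cdot|_0$ and $|\cdot|_1$. Suppose a sesquilinear form satisfies*
$$|t(x,y)|\le|x|_0|y|_0+|x|_1|y|_1.$$
*Then $t=t_0+t_1$ with sesquilinear forms satisfying $|t_j(x,y)|\le|x|_j|y|_j$.*

*Proof.* Passing to the conjugate space of $\mathcal X$, regard $t$ as a linear functional on the algebraic tensor product $\mathcal X\otimes\mathcal Y$. Let $\pi_j$ be the projective (trace) norm for the $j$-th pair of norms.

Let $w$ be a tensor of rank $n$. For $j=0,1$, the Schmidt decomposition gives
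$$w=\sum_{k=1}^nx_k^j\otimes y_k^j,\qquad \sum_k|x_k^j|_j^2=\sum_k|y_k^j|_j^2=\pi_j(w).$$
Both representations have minimal length. So, as rows of vectors, $x^1=x^0\Xi$ and $y^1=y^0(\Xi^{-1})^{\mathsf T}$ for an invertible matrix $\Xi$.

Write $\Xi=U_0\operatorname{diag}(c_k)U_1^*$ with $U_j$ unitary and $c_k>0$. Replace $x^j$ by $x^jU_j$ and $y^j$ by $y^j\overline{U_j}$. This preserves $w$ and the sums of squares. It also gives $x_k^1=c_kx_k^0$ and $y_k^1=c_k^{-1}y_k^0$. Therefore
$$|t(w)|\le\sum_k\big(|x_k^0|_0|y_k^0|_0+|x_k^1|_1|y_k^1|_1\big)\le\pi_0(w)+\pi_1(w).$$
By Hahn–Banach, the functional $(w,w)\mapsto t(w)$ extends to all pairs $(w_0,w_1)$ with the bound $\pi_0(w_0)+\pi_1(w_1)$. Its two components are $t_0$ and $t_1$. ∎

**Lemma 4.2.** *Let $L'\subset\mathcal H$ be a closed subspace and let $V_0:L'\to\mathcal H$ be bounded and symmetric. Then $V_0$ has a self-adjoint extension to $\mathcal H$ of norm at most $\sqrt2\,\|V_0\|$.*

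*Proof.* Let $p'$ be the projection onto $L'$. Since $p'V_0p'$ is self-adjoint, the operator $V_0p'+(V_0p')^*(1-p')$ has the required properties. ∎

### 4.3 The upper bound

Let $\varepsilon>0$ satisfy (1.4). We construct $V$ with $\|V\|\le50M$ and $d(A+V,B)\le20\varepsilon$.

**Step 1: a map from $\operatorname{dom}B$ to $\operatorname{dom}A$.** By Lemma 4.1 and the Riesz theorem,
$$t(u,\phi)=\langle u,T_0\phi\rangle-\langle(A+iM)u,E\phi\rangle,$$
where $\|T_0\|\le M$, and $E:\operatorname{dom}B\to\mathcal H$ is linear with $\|E\phi\|\le\varepsilon\|\phi\|_B$. Put
$$F=1-E,\qquad Y=-T_0-iME.$$
The representation of $t$ says that $\langle Au,F\phi\rangle=\langle u,(B+Y)\phi\rangle$ for all $u\in\operatorname{dom}A$. Since $A$ is self-adjoint, $F$ maps $\operatorname{dom}B$ into $\operatorname{dom}A$, and
$$AF=B+Y,\qquad \|Y\phi\|\le M\|\phi\|+M\varepsilon\|\phi\|_B. \tag{4.3}$$

Let $\lambda=1/(8\varepsilon)$. Let $L$ be the spectral subspace of $B$ for $\{x:1+x^2\le\lambda^2\}$; it may be zero. For $\phi\in\operatorname{dom}B$ write $\phi=\phi_0+\phi_1$ with $\phi_0\in L$ and $\phi_1\perp L$. This splitting is also orthogonal for $\|\cdot\|_B$, and
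$$\|\phi_0\|_B\le\lambda\|\phi_0\|,\qquad \|\phi_1\|\le8\varepsilon\|\phi_1\|_B. \tag{4.4}$$

Denote by $B_0,E_0,F_0,Y_0:L\to\mathcal H$ the restrictions of $B,E,F,Y$ to $L$. Then
$$\|E_0\|\le\tfrac18,\qquad \|F_0\|\le\tfrac98,\qquad \|Y_0\|\le\tfrac98M.$$
The subspace $L'=FL$ is closed and lies in $\operatorname{dom}A$. The inverse $F_0^{-1}:L'\to L$ has norm at most $\frac87$.

**Step 2: the case $M\varepsilon>1/120$.** Here $\lambda<15M$. By (4.3),
$$\|A|_{L'}\|\le\tfrac87\big(\lambda+\tfrac98M\big)<19M.$$
By Lemma 4.2, the operator $-A|_{L'}$ has a self-adjoint extension $V_1$ with $\|V_1\|\le27M$. Since $A+V_1$ vanishes on $L'$, it has the form $0\oplus A_1$ on $L'\oplus L'^\perp$. Define
$$H=(F_0^{-1})^*BF_0^{-1}\ \oplus\ (A_1+\lambda\operatorname{sgn}A_1).$$
The first block has norm at most $(\frac87)^2\lambda<20M$. So $H=A+V$ with $\|V\|\le47M$.

Write $u\in\operatorname{dom}H$ as $u=F\phi+w$, with $\phi\in L$ and $w\perp L'$. The second block of $H$ is bounded below in modulus by $\lambda$, and $B\phi=F_0^*HF\phi$. Hence
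$$\|w\|\le8\varepsilon\|u\|_H,\qquad \|\phi\|_B\le\tfrac87\|u\|_H.$$
For $\psi\in\operatorname{dom}B$ we have $\langle Hu,F\psi_0\rangle=\langle B\phi,\psi_0\rangle=\langle\phi,B\psi\rangle$. Therefore
$$\langle u,B\psi\rangle-\langle Hu,\psi\rangle=\langle w-E\phi,B\psi\rangle-\langle Hu,\psi_1+E\psi_0\rangle .$$
The modulus of the right side is at most $(8+\frac87+9)\,\varepsilon\|u\|_H\|\psi\|_B$. By (4.1), $d(H,B)\le20\varepsilon$.

**Step 3: the case $M\varepsilon\le1/120$.** A perturbation of size $\lambda$ may now be too large. Instead we correct $-Y_0F_0^{-1}$ to a symmetric operator.

*Construction of $V$.* The operator $F_0^*AF_0=F_0^*(B_0+Y_0)$ is self-adjoint on $L$. Taking imaginary parts gives
$$S:=\operatorname{Im}(F_0^*Y_0)=\operatorname{Im}(E_0^*B_0).$$
The first expression shows that $\|S\|\le\frac{81}{64}M$. The second shows that, for $\phi,\psi\in L$,
$$|\langle\phi,S\psi\rangle|\le\varepsilon\|\phi\|_B\|\psi\|_B,\qquad\text{and hence}\qquad\|S\psi\|\le\tfrac18\|\psi\|_B. \tag{4.5}$$

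The operator $J=F_0^*|_L=1-E_0^*|_L$ is invertible on $L$, with $\|J^{-1}\|\le\frac87$. Put $Z_0=iJ^{-1}S:L\to L$. Then
$$F_0^*Z_0=iS,\qquad \|Z_0\|\le\tfrac{81}{56}M,\qquad \|Z_0\psi\|\le\tfrac17\|\psi\|_B.$$
Define $V_0=(Z_0-Y_0)F_0^{-1}:L'\to\mathcal H$. It is symmetric, because
$$F_0^*V_0F_0=iS-F_0^*Y_0=-\operatorname{Re}(F_0^*Y_0).$$
Its norm is at most $\frac87(\frac{81}{56}+\frac98)M<3M$. By Lemma 4.2 it has a self-adjoint extension $V$ with $\|V\|\le5M$.

Put $H=A+V$, and define on $\operatorname{dom}B$ the remainder
$$Z=HF-B=Y+VF.$$
By construction $Z|_L=Z_0$. In particular $Z$ maps $L$ into $L$.

*A first bound on $Z$.* By (4.3) and (4.4),
$$\|Y\psi_1\|\le9M\varepsilon\|\psi_1\|_B,\qquad \|F\psi_1\|\le9\varepsilon\|\psi_1\|_B.$$
So $\|Z\psi_1\|\le54M\varepsilon\|\psi_1\|_B\le\frac9{20}\|\psi_1\|_B$. Since $(\frac17)^2+(\frac9{20})^2<\frac14$, we obtain
$$\|Z\psi\|\le\tfrac12\|\psi\|_B\qquad(\psi\in\operatorname{dom}B). \tag{4.6}$$

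*A second bound on $Z$.* We split $\langle\phi,Z\psi\rangle$ into three terms. By (4.4) and (4.6),
$$|\langle\phi_1,Z\psi\rangle|\le4\varepsilon\|\phi_1\|_B\|\psi\|_B.$$
By $F_0^*Z_0=iS$ and (4.5),
$$|\langle\phi_0,Z\psi_0\rangle|=|\langle\phi_0,iS\psi_0\rangle+\langle E\phi_0,Z_0\psi_0\rangle|\le\tfrac87\varepsilon\|\phi_0\|_B\|\psi_0\|_B.$$
For the last term, expand $\langle F\phi_0,HF\psi_1\rangle=\langle HF\phi_0,F\psi_1\rangle$. Since $B\psi_1\perp L$ and $(B+Z)\phi_0\in L$, this gives
$$\langle\phi_0,Z\psi_1\rangle=\langle E\phi_0,(B+Z)\psi_1\rangle-\langle(B+Z)\phi_0,E\psi_1\rangle .$$
By (4.6) its modulus is at most $3\varepsilon\|\phi_0\|_B\|\psi_1\|_B$.

Since $4^2+(\frac87)^2+3^2<6^2$, the Cauchy–Schwarz inequality gives $|\langle\phi,Z\psi\rangle|\le6\varepsilon\|\phi\|_B\|\psi\|_B$. Equivalently,
$$\|R_BZ\psi\|\le6\varepsilon\|\psi\|_B. \tag{4.7}$$

*Conclusion.* Let $f\in\mathcal H$ and $\psi=R_Bf$, so that $\|\psi\|_B=\|f\|$. Then $(i-H)F\psi=f-iE\psi-Z\psi$, and hence
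$$(R_H-R_B)f=-E\psi+iR_HE\psi+R_BZ\psi+(R_H-R_B)Z\psi .$$
By (4.6) and (4.7), $d(H,B)\le8\varepsilon+\frac12d(H,B)$. Thus $d(H,B)\le16\varepsilon$.

In both cases $e(50M)\le20\varepsilon$. Letting $\varepsilon\downarrow\kappa(M)$ proves Theorem B. ∎

## 5. Proof of Theorem C

Implicit constants may depend on $A$, $B$ and fixed test functions. They do not depend on $h$, $M$ or $V$.

**Lemma 5.1.**

**(i)** *Let $0<\alpha<1$, $0\le\beta\le1$ and $\gamma=\max(\alpha,\beta)$. If*
$$|t(u,\phi)|\le c\,\|u\|_A^\alpha\|u\|^{1-\alpha}\,\|\phi\|_B^\beta\|\phi\|^{1-\beta}$$
*for all $u$ and $\phi$, then $e(M)\lesssim M^{-(1-\alpha)/\gamma}$ for large $M$.*

**(ii)** *Let $0<a\le2$ and $b\ge0$. Suppose that for all small $h>0$ there are $u_h\in\operatorname{dom}A$ and $\phi_h\in\operatorname{dom}B$ with*
$$\|u_h\|,\|\phi_h\|\lesssim1,\qquad \|Au_h\|\lesssim h^{-2},\qquad \|\phi_h\|_B\lesssim h^{-b},\qquad |t(u_h,\phi_h)|\gtrsim h^{-a}.$$
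*Then $e(M)\gtrsim M^{1-(2+b)/a}$ for large $M$.*

*Proof.* (i) Let $\|u\|=\|\phi\|=1$ and $M\ge1$. Put
$$x=\|(A+iM)u\|\ge\max(M,\|u\|_A),\qquad y=\|\phi\|_B\ge1.$$
With $\varepsilon=c^{1/\gamma}M^{-(1-\alpha)/\gamma}$,
$$|t(u,\phi)|\le cM^{\alpha-\gamma}(xy)^\gamma=M^{1-\gamma}(\varepsilon xy)^\gamma\le M+\varepsilon xy.$$
So $\kappa(M)\le\varepsilon$, and Theorem B applies.

(ii) Take $h=c_0M^{-1/a}$, with $c_0$ so small that $M\|u_h\|\|\phi_h\|\le\frac12|t(u_h,\phi_h)|$. Since $a\le2$, we have $M\lesssim h^{-2}$. Then (1.4) gives $h^{-a}\lesssim\kappa(M)h^{-2-b}$. Apply Theorem B. ∎

**Point interactions.** Fix $h_0>0$ so that the balls of radius $h_0$ around the points of $\Gamma$ are disjoint. Fix a smooth $\chi$ supported in the open unit ball, with $\chi(0)=1$. The Sobolev inequality, rescaled to balls of radius $h\le h_0$ and summed over $\Gamma$, gives
$$\|u|_\Gamma\|_{\ell^2}\lesssim h^{-n/2}\|u\|+h^{2-n/2}\|u\|_A.$$
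Choosing $h=h_0(\|u\|/\|u\|_A)^{1/2}$ yields
$$\|u|_\Gamma\|_{\ell^2}\lesssim\|u\|_A^{n/4}\|u\|^{1-n/4}.$$

The restriction map $H^2\to\ell^2(\Gamma)$ has the bounded right inverse $q\mapsto\sum_yq_y\chi((\cdot-y)/h)$. The functional $t(\cdot,\phi)$ is bounded on $H^2$ and vanishes on the kernel of the restriction map. Hence
$$t(u,\phi)=\sum_{y\in\Gamma}\overline{u(y)}\,q_y$$
for some $q=q(\phi)\in\ell^2(\Gamma)$. Testing with $u=\sum_yq_y\chi((\cdot-y)/h)$ gives
$$\|q\|^2=\langle u,B\phi\rangle-\langle Au,\phi\rangle\lesssim\|q\|\big(h^{n/2}\|\phi\|_B+h^{n/2-2}\|\phi\|\big).$$
With $h=h_0(\|\phi\|/\|\phi\|_B)^{1/2}$ we get $\|q\|\lesssim\|\phi\|_B^{1-n/4}\|\phi\|^{n/4}$. Lemma 5.1(i), with $\alpha=n/4$ and $\beta=1-n/4\le\alpha$, gives $e(M)\lesssim M^{1-4/n}$.

Since $B\ne A$, there are $\phi\in\operatorname{dom}B$ and $y\in\Gamma$ with $q_y\ne0$. Take $\phi_h=\phi$ and $u_h=h^{-n/2}\chi((\cdot-y)/h)$. Lemma 5.1(ii), with $a=n/2$ and $b=0$, gives $e(M)\gtrsim M^{1-4/n}$.

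**Local potentials in $\mathbb R^3$.** Keep the same $\phi$ and $u_h$. Near $y$ we have $\Delta\phi=q_y\delta_y-B\phi$ as distributions. So $\phi+q_y/(4\pi|x-y|)$ is in $H^2$ near $y$, and hence bounded there. It follows that $\|\phi\|_{L^2(|x-y|<h)}\lesssim h^{1/2}$.

If $V$ is a multiplication operator with $\|V\|\le M$, then (4.2) gives
$$h^{-3/2}\lesssim Mh^{1/2}+d(A+V,B)\,(h^{-2}+M).$$
Taking $h=c_0M^{-1/2}$ with $c_0$ small gives $d(A+V,B)\gtrsim M^{-1/4}$.

**$\delta$-shells.** Here $t(u,\phi)=\int_\Gamma g\,\bar u\,\phi$. We use the standard trace inequality
$$\|f\|_{L^2(\Gamma)}^2\lesssim\|f\|_{H^1}\|f\|,$$
which holds on either side of $\Gamma$. Both $A$ and $B$ are semibounded with form domain $H^1(\mathbb R^n)$. Therefore
$$\|u\|_{H^1}^2\lesssim\|u\|_A\|u\|,\qquad \|\phi\|_{H^1}^2\lesssim\|\phi\|_B\|\phi\|.$$
Lemma 5.1(i) applies with $\alpha=\beta=\frac14$ and gives $e(M)\lesssim M^{-3}$.

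The space $\operatorname{dom}B$ is dense in $H^1$, and $g\ne0$. So there are $\phi\in\operatorname{dom}B$ and $v\in C_c^\infty(\mathbb R^n)$ with $\int_\Gamma g\,\bar v\,\phi\ne0$. Let $\rho$ be the signed distance to $\Gamma$, and take now $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Put
$$u_h=h^{-1/2}v\,\chi(\rho/h),\qquad \phi_h=\phi.$$
Lemma 5.1(ii), with $a=\frac12$ and $b=0$, gives $e(M)\gtrsim M^{-3}$.

**Dirichlet walls.** Green's formula gives $t(u,\phi)=\int_\Gamma\bar u\,[\partial_\rho\phi]$, where $[\partial_\rho\phi]$ is the jump of the normal derivative. By the trace inequality and elliptic regularity,
$$\|[\partial_\rho\phi]\|_{L^2(\Gamma)}\lesssim\|\phi\|_{H^2(\mathbb R^n\setminus\Gamma)}^{1/2}\|\phi\|_{H^1}^{1/2}\lesssim\|\phi\|_B^{3/4}\|\phi\|^{1/4}.$$
Lemma 5.1(i), with $\alpha=\frac14$ and $\beta=\frac34$, gives $e(M)\lesssim M^{-1}$.

For the lower bound take
$$u_h=h^{-1/2}\chi(\rho/h),\qquad \phi_h=h^{-3/2}|\rho|\,\chi(\rho/h)\in\operatorname{dom}B.$$
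Their norms are bounded, $\|Au_h\|+\|\phi_h\|_B\lesssim h^{-2}$, and $t(u_h,\phi_h)=2|\Gamma|h^{-2}$. Lemma 5.1(ii), with $a=b=2$, gives $e(M)\gtrsim M^{-1}$. ∎
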